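\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}\newcommand{\cF}{\mathcal F}\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\SN}{SN}\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\val}{val}\DeclareMathOperator{\diag}{diag}

\title[Percolation and universality of the reflecting Poisson sea]{Percolation and universality of the reflecting Poisson sea for band and sparse $p$-adic matrix products}
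\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the reflecting Poisson sea, Van Peski's local limit for singular numbers of $p$-adic random matrix products, also governs matrices with a bounded number of random entries per row. For odd $p$ it is the edge limit for Haar entries placed on \emph{any} sequence of connected graphs, and it describes a positive fraction of the bulk already for tridiagonal matrices. For $p=2$ this is false. We also prove bulk and edge convergence for band matrices of large constant width with arbitrary balanced entries, and for sparse matrices of any fixed mean degree greater than one. Each factor may have corank of order $N$, and time is measured by the lifetime of a metastable Markov chain. The main new tool is a correlation inequality valid for all products of matrices with independent entries.
\end{abstract}

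\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
The purpose of this paper is to show that the local limit of $p$-adic random matrix products does not depend on the geometry of the factors.

Fix a prime $p$. Every $A\in\Mat_N(\Z_p)$ can be brought to the form $\diag(p^{\nu_1},\dots,p^{\nu_N})$, with $\infty\ge\nu_1\ge\dots\ge\nu_N\ge0$, by multiplying on both sides by elements of $\GL_N(\Z_p)$. The exponents $\SN(A)_i:=\nu_i$ are its \emph{singular numbers}, and they determine its cokernel. Given iid copies $A_1,A_2,\dots$ of a random matrix $A=A^{(N)}$, we study the singular numbers of
\[
M_\tau:=A_\tau\cdots A_1
\]
as $N$ and $\tau$ grow together.

Van Peski \cite{VP1,VP3} proved that for additive Haar matrices, and for corners of Haar invertible matrices, the singular numbers near a bulk index converge to an interacting particle system, the \emph{reflecting Poisson sea}. It plays the role that the infinite Dyson process plays over $\mathbb C$. He also proved universality of its dynamics for $\GL_N(\Z_p)$-invariant factors, in the bulk and at the edge, from unbounded initial data. For dense matrices with iid entries, Nguyen and Van Peski \cite{NVP} obtained the one-time limit when $\log\tau\le(\log N)^{1-\eps}$, and M\'esz\'aros \cite{Me2} when $\log\tau=o(N)$. Lvov \cite{Lv} recently compared such products with the Haar model in total variation for up to $e^{cN}$ factors.

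All of these ensembles are mean-field. For a single matrix it is known how far one may depart from that setting. The cokernel of a Haar band matrix has the Cohen--Lenstra limit exactly when the band width exceeds $\log_pN$ by a diverging amount \cite{Me1}, and for any pattern of zeros one needs at least on the order of $N\log N$ random entries \cite{KLY}. See \cite{Ra,JLY} for general entries near this threshold. With a bounded number of entries per row, the corank modulo $p$ is typically of order $N$, and no comparison of an individual factor with a Haar matrix is possible.

We prove that products have no such barrier. Three random diagonals suffice when $p$ is odd, and in the sparse model the threshold is mean degree $1$. The relevant condition is supercriticality of a percolation process.

A similar picture has been proposed in physics. De Luca, Liu, Nahum and Zhou \cite{DLNZ} argued that long products of local complex matrices behave like mean-field ones after a single change of time scale. Magni, Gerbino, Turkeshi and De Luca \cite{MGTD} found this numerically for the entropy of local Clifford circuits, which is a rank over $\F_p$. Our results are rigorous statements of this kind for $p$-adic matrices.

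\subsection{The limit and its time scale}\label{sub:sea}
Set $t=1/p$. For integers $a\le b$, let $\cS^{[a,b]}(T)=(\cS^{[a,b]}_i(T))_{a\le i\le b}$ be the following process, started from zero. Index $i$ has a Poisson clock of rate $t^i$. When it rings, we add $1$ to the $i$th coordinate and rearrange the coordinates in weakly decreasing order. By \cite[Section 3]{VP3}, if the same clocks are used for all $a,b$, then the limits
\begin{equation}\label{eq:sea}
\cS^{2\infty}_i(T)=\lim_{a\to-\infty,\ b\to\infty}\cS_i^{[a,b]}(T)\quad(i\in\Z),\qquad
\cS^{edge}_i(T)=\lim_{a\to-\infty}\cS_i^{[a,0]}(T)\quad(i\le0)
\end{equation}
exist and are finite almost surely. They are the reflecting Poisson sea and its edge version, with zero initial condition.

The law of $A^{(N)}$ will affect our limits only through its \emph{extinction rate} $\la_N$, defined by
\begin{equation}\label{eq:lambda}
1-\la_N:=\lim_{\tau\to\infty}\Pr(M_\tau\not\equiv0\bmod p)^{1/\tau}.
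\end{equation}

\begin{defi}\label{def:conv}
A sequence of indices $1\le r_N\le N$ is \emph{admissible} if either $r_N\to\infty$ and $N-r_N\to\infty$ (the bulk), or $r_N=N$ for all $N$ (the edge). We write $\cS$ for $\cS^{2\infty}$ in the first case and for $\cS^{edge}$ in the second. We say that the products \emph{converge to the sea at $r_N$} if, with $c_N:=p^{r_N-N}/\la_N$,
\begin{equation}\label{eq:conv}
\SN(M_{\lfloor c_NT\rfloor})_{r_N+i}\xrightarrow{N\to\infty}\cS_i(T)
\end{equation}
in joint distribution for every finite collection of pairs $(i,T)$.
\end{defi}

For additive Haar matrices $\la_N=p^{-N}$, and we recover the scale $c_N=p^{r_N}$ of \cite{VP3}.

\subsection{Universality in the geometry}
In our first theorem the only assumption on the pattern of entries is connectedness.

\begin{thm}\label{thm:graph}
Let $p$ be odd, and for each $N$ let $\Gamma_N$ be any connected graph on $\{1,\dots,N\}$. Let the entries $A^{(N)}_{ij}$ be independent, Haar distributed on $\Z_p$ if $i=j$ or $i,j$ are adjacent, and zero otherwise. Then $\la_N\to0$, and for any fixed $0<\beta<1/p$ the products converge to the sea at every admissible $r_N$ with
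\[
N-r_N\le\beta\log_p(1/\la_N).
\]
In particular they do so at the edge. Moreover, there is an absolute constant $c>0$ such that $\la_N\le e^{-cn_N}$ for large $N$, where $n_N$ is the number of vertices in a longest simple path of $\Gamma_N$.
\end{thm}

For tridiagonal matrices, for bands of any width, and for boxes in $\Z^d$, the theorem therefore covers a positive fraction of all indices. The assumption on $p$ cannot be dropped.

\begin{prop}\label{prop:two}
Let $p=2$, and let $A^{(N)}$ be tridiagonal with independent Haar entries. There is no admissible sequence $r_N$ and no sequence $c_N>0$ for which \eqref{eq:conv} holds.
\end{prop}

The reason for the dichotomy is that, for $u\in\F_p^N$, the support of $M_\tau u$ evolves as oriented site percolation with parameter $1-1/p$. On a path this is supercritical exactly when $p\ge3$.

\subsection{Universality in the entries}
Following \cite{Wo}, we call a random element of $\Z_p$ \emph{$\eps$-balanced} if it lies in each residue class modulo $p$ with probability at most $1-\eps$. A band of balanced entries of constant width forces the universal limit on all but a small fraction of the indices.

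\begin{thm}\label{thm:band}
For every prime $p$ and all $\eps,\delta\in(0,1)$ there is $W=W(p,\eps,\delta)$ with the following property. Let $A^{(N)}$ have independent entries which are $\eps$-balanced for $|i-j|\le W$ and have arbitrary laws for $|i-j|>W$. Then the products converge to the sea at every admissible $r_N\ge\delta N$. Furthermore $|N+\log_p\la_N|\le\delta N$ for large $N$.
\end{thm}

The restriction $r_N\ge\delta N$ is needed when $W$ is fixed. In a Haar band matrix a positive fraction of the rows vanish modulo $p$, so the singular numbers of index $o(N)$ all become positive after a single factor.

Our third result includes the adjacency matrices of directed Erd\H{o}s--R\'enyi graphs (with loops) of bounded mean degree.

\begin{thm}\label{thm:sparse}
Let $p$ be any prime, let $a>1$, and let $\xi$ be any random unit of $\Z_p$. Let the entries of $A^{(N)}$ be iid, distributed as $\xi$ with probability $a/N$ and zero otherwise. There is $\delta>0$ such that the products converge to the sea at every admissible $r_N\ge(1-\delta)N$.
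\end{thm}

The threshold is sharp. If $a<1$, then $\Pr(M_\tau\ne0)\le Na^\tau$ by counting paths. Hence $\la_N\ge1-a$, the scale $c_N$ is bounded, and the conclusion fails.

\begin{rmk}
The rescaled moments used in \cite{NVP,Me2} diverge for these ensembles. For Haar bands of fixed width and for the sparse model we have $\Pr(A\equiv0\bmod p)\ge e^{-CN}$. If $N-r_N\ge\delta N$, this event alone makes the $k$th moment of $p^{\,\mathrm{corank}(M_\tau\bmod p)-r_N}$ tend to infinity for large fixed $k$ and any $\tau\ge1$.
\end{rmk}

\begin{rmk}
We do not claim that the ranges of $r_N$ in Theorems \ref{thm:graph} and \ref{thm:sparse} are optimal. We also do not treat narrow bands with non-Haar entries, except through the conditional Theorem \ref{thm:indep}.
\end{rmk}

\subsection{A correlation inequality}
Theorems \ref{thm:graph} and \ref{thm:sparse} have no small parameter, so we cannot estimate the relevant exponentially small probabilities accurately. The following inequality allows us to compare them without doing so.

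\begin{thm}\label{thm:ineq}
Let $A_1,\dots,A_n$ be random $N\times N$ matrices over $\F_p$ whose $nN^2$ entries are independent, with arbitrary laws. Let $u_0,\dots,u_p$ span the $p+1$ lines of a plane in $\F_p^N$. For each $k$, let $f_k\ge0$ be a function of the trajectory $(A_\tau\cdots A_1u_k)_{1\le\tau\le n}$. Then
\[
\E\prod_{k=0}^pf_k^{1/p}\le\prod_{k=0}^p(\E f_k)^{1/p}.
\]
\end{thm}

H\"older's inequality gives this with exponent $1/(p+1)$. With exponent $1/p$ it follows that if each line is annihilated in some time window with probability at most $x$, then all of them are with probability at most $x^{1+1/p}$.

\subsection{Outline of the proofs and of the paper}
Modulo $p^d$, the singular numbers of $M_\tau$ record the isomorphism type of its image. The reflecting walk corresponds to the chain on finite abelian groups in which each subgroup of order $p$ is quotiented out at the same rate. We recall this in Section \ref{sec:prelim}.

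The sea should therefore appear under two conditions. First, a nonzero vector modulo $p$ should forget its initial value long before it is annihilated, so that all vectors are annihilated at the same rate $\la_N$. This is metastability in the sense of \cite{CGOV}. Second, subgroups of order $p^2$ should rarely be annihilated within a short time. Section \ref{sec:main} states a general theorem to this effect, and Section \ref{sec:generator} proves it. No exact formulas are used, and no estimates are needed for groups of order greater than $p^2$.

In Section \ref{sec:two} we prove Theorem \ref{thm:ineq} and use it to derive the second condition from information about single vectors. Section \ref{sec:perc} contains the percolation estimates, and Section \ref{sec:deduce} deduces the results stated above.

\medskip
\noindent\textbf{Remark on notation.} We usually omit the index $N$, and we write $m=N-r_N$. Asymptotic statements refer to $N\to\infty$ with $p$ fixed. The positive constants $c,C$ may change from line to line.

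\section{Preliminaries on singular numbers and killed chains}\label{sec:prelim}

\subsection{The reflecting walk as a chain on groups}
Fix $d\ge1$. To a sequence $d\ge\nu_1\ge\dots\ge\nu_N\ge0$ we associate the group $\bigoplus_i\Z/p^{d-\nu_i}\Z$, and we identify $\nu$ with its isomorphism type. The image of $M\in\Mat_N(\Z_p)$ acting on $(\Z/p^d\Z)^N$ then has type $(\min(d,\SN(M)_i))_i$. Define a Markov generator on types by
\[
Qf(V)=\sum_{K\le V,\ |K|=p}\big(f(V/K)-f(V)\big).
\]
The next lemma is a form of the matrix realization of the reflecting walk in \cite{VP2}.

\begin{lemma}\label{lem:Q}
The chain generated by $Q$ evolves as follows. For each $i$, at rate $p^{N-i}$, replace $\nu_i$ by $\min(d,\nu_i+1)$ and rearrange in weakly decreasing order.
\end{lemma}
\begin{proof}
For $\nu_i<d$, let $g_i$ generate the $i$th summand and put $e_i=p^{d-\nu_i-1}g_i$. Each subgroup $K$ of order $p$ has a unique generator of the form $e_i+\sum_{j>i}a_je_j$, and $p^{N-i}$ subgroups have a given leading index $i$. Replacing $g_i$ by $g_i+\sum_{j>i}a_jp^{\nu_i-\nu_j}g_j$ gives a decomposition of $V$ in which $K$ lies in the $i$th summand. Passing to $V/K$ thus raises $\nu_i$ by one.
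\end{proof}

\begin{lemma}\label{lem:entrance}
Let $r_N$ be admissible and $k_N\to\infty$. Let $\nu(\cdot)$ be the $Q$-chain, started from any state with at least $m+k_N$ zero coordinates. If $T_{j,N}\to T_j$, then
\[
\nu_{r_N+i}(p^{-m}T_{j,N})\to\min(d,\cS_i(T_j))
\]
in joint distribution for finitely many $i,j$, uniformly in the initial state.
\end{lemma}
\begin{proof}
After this change of time, coordinate $r_N+i$ has a clock of rate $t^i$. The updates in Lemma \ref{lem:Q} preserve the coordinatewise order. Compare the initial state with the zero state, and with the state having $m+k_N$ zeros and all other coordinates equal to $d$. With common clocks we obtain, for $1-k_N\le i\le m$,
\[
\min(d,\cS_i^{[1-r_N,m]}(T))\le\nu_{r_N+i}(p^{-m}T)\le\min(d,\cS_i^{[1-k_N,m]}(T)).
\]
Both bounds converge to $\min(d,\cS_i(T))$ by \eqref{eq:sea}. Finally, coordinate $r_N+i$ can change only when one of the clocks $i,i+1,\dots$ rings. These have total rate at most $t^i/(1-t)$, so we may replace $T_j$ by $T_{j,N}$.
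\end{proof}

\subsection{Killed chains}
Let $G$ be one of $\F_p$, $\F_p^2$, $\Z/p^2\Z$. Matrices over $\Z_p$ act on $G^N$. Let $\cX(G)$ be the set of $v\in G^N$ whose entries generate $G$. In the three cases it consists of the nonzero vectors, the linearly independent pairs, and the vectors that are nonzero modulo $p$. The Markov chain $M_\tau v$ never returns to $\cX(G)$ after leaving it, and we write $P_G$ for its transition matrix restricted to $\cX(G)$.

For $u\in\F_p^N$ put $\zeta(u)=\min\{\tau:M_\tau u=0\}$. Bold letters $\bu,\bu',\bv$ denote uniformly random vectors independent of the matrices. We set
\[
Z_k(\tau)=\E\, p^{-k\rank(M_\tau\bmod p)},
\]
so that $Z_1(\tau)=\Pr(M_\tau\bu=0)$ and $Z_2(\tau)=\Pr(M_\tau\bu=M_\tau\bu'=0)$ for independent $\bu,\bu'\in\F_p^N$.

By Perron--Frobenius, $P_G$ has a left eigenvector $\pi_G$ which is a probability measure and whose eigenvalue is the spectral radius. For $G=\F_p$ this eigenvalue is $1-\la$, because $\Pr(M_\tau\not\equiv0)$ is within a factor $N$ of $\max_u\Pr(\zeta(u)>\tau)$. Put
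\[
\epsilon_G(n)=\max_{v\in\cX(G)}\big\|P_G^n(v,\cdot)-P_G^n(v,\cX(G))\,\pi_G\big\|_1 .
\]

\begin{defi}
The chain on $\cX(G)$ is \emph{$(L,\kappa)$-mixing} if, for all $v,v'\in\cX(G)$, the laws of $M_Lv$ and $M_Lv'$ can be coupled so that with probability at least $\kappa$ the two vectors are equal and lie in $\cX(G)$.
\end{defi}

Mixing for $\Z/p^2\Z$ implies mixing for $\F_p$ with the same parameters, by reduction modulo $p$. The proof of the next lemma uses the standard device of restarting a killed chain, as in \cite{FKMP}.

\begin{lemma}\label{lem:forget}
If the chain on $\cX(G)$ is $(L,\kappa)$-mixing, then $\epsilon_G(n)\le4(1-\kappa)^{\lfloor n/L\rfloor}$.
\end{lemma}
\begin{proof}
Drop $G$ from the notation, and let $\tilde P(v,\cdot)=P^L(v,\cdot)+(1-P^L(v,\cX))\pi$. This is a stochastic matrix with stationary measure $\pi$, and any two of its rows overlap in mass at least $\kappa$. Hence $\|\tilde P^k(v,\cdot)-\pi\|_1\le2(1-\kappa)^k$. The operators $\tilde P$ and $P^L$ on signed measures both preserve the line $\R\pi$, and they agree modulo that line. So $P^{kL}(v,\cdot)$ is within $2(1-\kappa)^k$ of $\R\pi$. The same holds for $P^n(v,\cdot)$ when $n\ge kL$, since $P$ is a contraction. Choosing the multiple of $\pi$ with the correct total mass at most doubles the error.
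\end{proof}

We use $\epsilon_G$ in two ways. First, for every $u\in\F_p^N$,
\begin{equation}\label{eq:hazard}
\big|\Pr(\zeta(u)=n+1)-\la\Pr(\zeta(u)>n)\big|\le\epsilon_{\F_p}(n).
\end{equation}
Second, suppose that $\bv\in G^N$ satisfies $\Pr(M_\ell\bv\in\cX(G))\ge1/2$. Then for every $v\in\cX(G)$,
\begin{equation}\label{eq:transfer}
\Pr(M_\ell v\in\cX(G),\ M_{4\ell}v=0)\le2\Pr(M_\ell\bv\in\cX(G),\ M_{4\ell}\bv=0)+3\epsilon_G(\ell).
\end{equation}
Indeed, let $\phi$ be the probability that the chain started from $\pi_G$ is zero after $3\ell$ steps. The left side is at most $\phi+\epsilon_G(\ell)$, and the probability on the right is at least $\phi/2-\epsilon_G(\ell)$.

Finally, let $\bv\in(\Z/p^2\Z)^N$ have reduction $\bu$, and let $M$ be a fixed matrix. Two lifts of $\bu$ annihilated by $M$ differ by $p$ times an element of $\ker(M\bmod p)$. Therefore
\begin{equation}\label{eq:lift}
\Pr(M\bv=0\mid\bu)\le\one(M\bu=0)\,\Pr(M\bu'=0).
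\end{equation}

\section{The general theorems and comments}\label{sec:main}

The first theorem of this section makes no structural assumption on the factors.

\begin{thm}\label{thm:general}
Let $A^{(N)}\in\Mat_N(\Z_p)$ be any random matrices with $\la=\la_N>0$, and let $r_N$ be admissible. Suppose there are integers $\ell=\ell_N\ge\max(m,\log N)$ such that, with $\theta:=\ell^{-12}p^{-m}$, the following hold for all large $N$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item For every $u\in\cX(\F_p)$, we have $|\Pr(\zeta(u)=\ell+1)-\la\Pr(\zeta(u)>\ell)|\le\theta\la$.
\item For both groups $G$ of order $p^2$ and every $v\in\cX(G)$, we have
\[
\Pr(M_\ell v\in\cX(G),\ M_{4\ell}v=0)\le\theta\la.
\]
\item We have $\la\le\theta$ and $Z_1(\ell)\le\theta$.
\end{enumerate}
Then the products converge to the sea at $r_N$.
\end{thm}

At the times we observe, the image of $M_\tau$ has about $p^m$ subgroups of order $p$ and about $p^{2m}$ of order $p^2$. This explains the factor $p^{-m}$ in (H2). Condition (H3) prevents the rank from falling below $m$ before equilibrium is reached. The exponent $12$ has no significance.

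For independent entries, the hypotheses reduce to statements about a single vector.

\begin{thm}\label{thm:indep}
Let $A^{(N)}$ have independent entries, with arbitrary laws, and let $\la_N>0$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the chain on $\cX(\Z/p^2\Z)$ is $(L_N,\kappa_N)$-mixing, where $L_N\kappa_N^{-1}\log N=\la_N^{-o(1)}$;
\item for some fixed $0<\alpha\le1/p$ and all large $N$, we have $Z_1(\tau)\le(\tau+1)\la_N^\alpha$ for all $\tau$.
\end{enumerate}
Then for any fixed $\beta<\alpha$, the products converge to the sea at every admissible $r_N$ with $N-r_N\le\beta\log_p(1/\la_N)$.
\end{thm}

Condition (i) forces $\la_N\to0$. It is a weak form of mixing: if $\la_N\le e^{-cN}$, the coupling may take $e^{o(N)}$ steps and need only succeed with probability $e^{-o(N)}$.

\section{Reducing Theorem \ref{thm:general} to a generator estimate}\label{sec:generator}

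Throughout this section we assume (H1)--(H3) and fix $d$. For a subgroup $V_0\le(\Z/p^d\Z)^N$ we write $V_\tau=M_\tau V_0$, and we let $\cF_\tau=\sigma(A_1,\dots,A_\tau)$. The $p$-torsion of a group $V$ is denoted $V[p]$; note that $\dim V_\tau[p]$ is nonincreasing. Put
\[
s=m+\lceil4\log_p\ell\rceil,\qquad b=3ds\ell .
\]
We will use repeatedly that
\begin{equation}\label{eq:sizes}
s=O(\ell),\qquad b=O(\ell^2),\qquad p^s\asymp\ell^4p^m,\qquad c_N=\frac1{\la p^m}\ge\ell^{12},\qquad\la p^s=O(\ell^{-8}).
\end{equation}

The type of $V_\tau$ is not a Markov chain. The following estimate says that it is close to one after $b$ steps. We first show how it implies the theorem.

\begin{prop}\label{prop:gen}
Fix $T>0$. Uniformly over $V_0$ with $\dim V_0[p]\le s$, over $0\le n\le Tc_N$, and over functions $f$ from types to $[0,1]$,
\[
\E f(V_{b+n})=\E\,(e^{n\la Q}f)(V_b)+O(\ell^{-3}).
\]
\end{prop}

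\begin{proof}[Proof of Theorem \ref{thm:general}, assuming Proposition \ref{prop:gen}]
\emph{Step 1: the image quickly becomes small.} Let $n=\lceil p^{1-s}/\la\rceil$ and $\sigma=b+n=O(c_N\ell^{-4})$. The $Q$-chain leaves the state $\F_p^s$ at rate at least $p^{s-1}$. By the proposition, $M_\sigma$ is injective on a given subgroup isomorphic to $\F_p^s$ with probability at most $e^{-1}+o(1)\le1/2$.

Now let $V$ be any subgroup with $R:=\dim V[p]\ge s$. It contains a direct sum of at least $R/2s$ copies of $\F_p^s$, and $\log_p|V|\le dR$. Each copy on which $M_\sigma$ is not injective contributes a factor $p$ to the order of the kernel. Therefore
\[
\E\log_p|M_\sigma V|\le\Big(1-\frac1{4ds}\Big)\log_p|V|.
\]
From now on let $V_0=(\Z/p^d\Z)^N$, and put $\tau_0=\lceil8ds\log N\rceil\sigma=O(c_N\ell^{-2})$. Iterating the last bound for the function $\one(\dim V[p]\ge s)\log_p|V|$ gives
\[
\Pr(\dim V_{\tau_0}[p]\ge s)\le dN\cdot N^{-2}\to0 .
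\]

\emph{Step 2: it does not become too small.} By (H1) and the Markov property, $\Pr(\zeta(u)=\tau+1)\le2\la$ for all $u$ and all $\tau\ge\ell$. With (H3) this gives
\[
Z_1(\tau_0+b)\le\theta+2\la(\tau_0+b)=O(\ell^{-2}p^{-m}).
\]
Let $k_N=\lfloor\log_p\ell\rfloor$. By Markov's inequality, with probability $1-O(1/\ell)$ the matrix $M_{\tau_0+b}$ has at least $m+k_N$ zero singular numbers.

\emph{Step 3: several times.} Let $0<T_1<\dots<T_k$ and $\tau_j=\lfloor c_NT_j\rfloor$. We work on the event $\dim V_{\tau_0}[p]\le s$. Condition on $\cF_{\tau_0}$ and apply the proposition to $f(V)=(ds)^{-1}\log_p|V|$, at the two final times $\tau_j$ and $\tau_j+b$. Since $b\la p^s=O(\ell^{-6})$, the two expectations differ by $O(\ell^{-3})$. Hence, for $j\ge1$, we have $V_{\tau_j+b}\cong V_{\tau_j}$ except with probability $O(\ell^{-2})$.

Next apply the proposition conditionally on $\cF_{\tau_{j-1}}$, with $n=\tau_j-\tau_{j-1}-b$, for $j=1,\dots,k$. For $j\ge2$ we may replace the type of $V_{\tau_{j-1}+b}$ by that of $V_{\tau_{j-1}}$, by the previous paragraph. It follows that, up to $o(1)$ in total variation, the types of $V_{\tau_1},\dots,V_{\tau_k}$ have the joint law of the $Q$-chain started from $V_{\tau_0+b}$ and observed at the times
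\[
\la(\tau_j-\tau_0-jb)=p^{-m}(T_j+o(1)).
\]
Step 2 and Lemma \ref{lem:entrance} now give \eqref{eq:conv} with both sides truncated at $d$. Since $d$ is arbitrary and $\cS_i(T)$ is finite, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Say that there are $\log_p(|V_{\tau-1}|/|V_\tau|)$ \emph{jumps} at time $\tau$. There are at most $ds$ jumps in all. For $\tau\ge\ell$, let $D_\tau$ count the subgroups of $V_{\tau-\ell}$ of order $p^2$ that map injectively into $V_\tau$ and map to zero in $V_{\tau+3\ell}$. A subgroup of order $p^2$ is generated by $p^{d-1}u,p^{d-1}u'$ with $(u,u')\in\cX(\F_p^2)$, or by $p^{d-2}v$ with $v\in\cX(\Z/p^2\Z)$. There are at most $2p^{2s}$ of them in $V_{\tau-\ell}$. So by (H2) and \eqref{eq:sizes}, the sum $D=\sum_{\tau=\ell}^{b+n}D_\tau$ satisfies
\begin{equation}\label{eq:ED}
\E D\le2(b+n)p^{2s}\theta\la=O(\ell^{-4}).
\end{equation}

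We claim that
\begin{equation}\label{eq:close}
\text{if $(\tau-2\ell,\tau+1]$ contains two jumps for some $b\le\tau<b+n$, then $D\ge1$.}
\end{equation}
List the jump times with multiplicity, and group them into maximal runs with consecutive gaps at most $2\ell$. The two given jumps lie in one run. Its first jump is at a time $\tau'$ with $b+n\ge\tau'>b-2ds\ell\ge\ell$. There is no jump in $(\tau'-1-\ell,\tau'-1]$, and there are at least two in $[\tau',\tau'+2\ell]$. Thus $D_{\tau'-1}\ge1$, which proves \eqref{eq:close}.

Since $\la p^s\le1$, the matrix $I+\la Q$ is stochastic on the types under consideration. Put $g_\tau=(I+\la Q)^{b+n-\tau-1}f$, which takes values in $[0,1]$. Telescoping gives
\begin{equation}\label{eq:telescope}
f(V_{b+n})-(I+\la Q)^nf(V_b)=\sum_{\tau=b}^{b+n-1}\big(\Delta_\tau-\la Qg_\tau(V_\tau)\big),\qquad\Delta_\tau:=g_\tau(V_{\tau+1})-g_\tau(V_\tau).
\end{equation}
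Fix $\tau$ in this range and write $V=V_{\tau-\ell}$. Let $I_\tau$ be the indicator that there is no jump in $(\tau-2\ell,\tau-\ell]$. For $K\le V$ of order $p$, let $\zeta_K>\tau-\ell$ be the time at which its image becomes zero. Define
\begin{align*}
X_\tau&=I_\tau\sum_K\one(\zeta_K=\tau+1)\big(g_\tau(V/K)-g_\tau(V)\big),\\
Y_\tau&=\la I_\tau\sum_K\one(\zeta_K>\tau)\big(g_\tau(V/K)-g_\tau(V)\big).
\end{align*}
We make three comparisons.

First, $I_\tau$ and $V$ are $\cF_{\tau-\ell}$-measurable, so (H1) gives $|\E X_\tau-\E Y_\tau|\le p^s\theta\la$. The sum of these errors is $O(\ell^{-8})$.

Second, $Y_\tau=\la Qg_\tau(V_\tau)$ if there is no jump in $(\tau-2\ell,\tau]$. At most $2ds\ell$ values of $\tau$ violate this condition, and each contributes an error of at most $2\la p^s$. The total is $O(\ell^{-6})$.

Third, $X_\tau=\Delta_\tau=0$ if there is no jump at time $\tau+1$. Also $X_\tau=\Delta_\tau$ if there is one jump at time $\tau+1$ and no other in $(\tau-2\ell,\tau+1]$. At most $ds$ values of $\tau$ remain, and by \eqref{eq:close} none remain if $D=0$. The number of lines in an $\F_p$-vector space is at most one plus $p+1$ times the number of planes. When $I_\tau=1$, every plane of $V[p]$ annihilated by time $\tau+1$ is counted by $D_{\tau-\ell}$. Hence $|X_\tau|\le1+(p+1)D_{\tau-\ell}$, and
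\[
\sum_\tau|X_\tau-\Delta_\tau|\le(2ds+p+1)D.
\]
By \eqref{eq:ED} this has expectation $O(\ell^{-3})$.

So the expectation of \eqref{eq:telescope} is $O(\ell^{-3})$. Replacing $(I+\la Q)^n$ by $e^{n\la Q}$ costs $O(n\la^2p^{2s})=O(\ell^{-4})$.
\end{proof}

\section{Bounds for two vectors}\label{sec:two}

Theorem \ref{thm:ineq} is an adaptive relative of Finner's inequality \cite{Fi}. That inequality gives the exponent $1/p$ when each independent variable enters at most $p$ of the functions. Here every entry may enter all $p+1$ functions. However, at the moment it is revealed, one of them ignores it.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Reveal the entries one at a time, first those of $A_1$, then those of $A_2$, and so on. Let $F_k$ be the conditional expectation of $f_k$ given the entries revealed so far. It suffices to show that $\prod_kF_k^{1/p}$ is a supermartingale.

Suppose that the next entry is $(A_\tau)_{ij}$. The linear form $u\mapsto(A_{\tau-1}\cdots A_1u)_j$ is already known, and it vanishes on some line of the plane. Let $u_{k_0}$ span this line. Given the revealed entries, the trajectory of $u_{k_0}$ does not depend on $(A_\tau)_{ij}$. By independence, $F_{k_0}$ does not change at this step. If $F_k'$ denotes the new value of $F_k$, H\"older's inequality for the other $p$ factors gives
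\[
\E\Big[\prod_{k\ne k_0}(F_k')^{1/p}\ \Big|\ \text{revealed entries}\Big]\le\prod_{k\ne k_0}F_k^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Take $\ell=2L\lceil\kappa^{-1}\log(4N/\la^3)\rceil$. Then $\ell\ge\max(m,\log N)$ and $\ell=\la^{-o(1)}$, so $\theta\ge\la^{\beta+o(1)}$. By Lemma \ref{lem:forget}, $\epsilon_G(n)\le\la^3$ for $n\ge\ell/2$ and $G\in\{\F_p,\Z/p^2\Z\}$. Thus (H1) follows from \eqref{eq:hazard}, and (H3) follows from (ii). We also obtain from \eqref{eq:hazard} that
\begin{equation}\label{eq:line}
\Pr(\ell/2<\zeta(u)\le4\ell)\le7\la\ell\qquad\text{for all }u\in\F_p^N.
\end{equation}
Apply Theorem \ref{thm:ineq} to the indicators of these events. For all $u,u'\in\F_p^N$ it gives
\begin{equation}\label{eq:plane}
\Pr\big(M_{\ell/2}(u,u')\in\cX(\F_p^2),\ M_{4\ell}(u,u')=0\big)\le(7\la\ell)^{1+1/p}.
\end{equation}
This proves (H2) for $G=\F_p^2$.

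Let $G=\Z/p^2\Z$. Since $Z_1(\ell)\le1/2$, we may use \eqref{eq:transfer} and then \eqref{eq:lift}. They bound the probability in (H2) by
\[
2\Pr\big(\ell<\zeta(\bu)\le4\ell,\ \zeta(\bu')\le4\ell\big)+3\la^3.
\]
The part of this event on which $M_{\ell/2}\bu$ and $M_{\ell/2}\bu'$ are linearly independent is bounded by \eqref{eq:plane}. They are dependent with probability at most $(p+1)Z_1(\ell/2)$, because each nontrivial combination of $\bu,\bu'$ is uniform. Given $\bu$, $\bu'$ and $A_1,\dots,A_{\ell/2}$, the event $\ell<\zeta(\bu)\le4\ell$ has probability at most $7\la\ell$ by \eqref{eq:line}. Altogether we get the bound
\[
2(7\la\ell)^{1+1/p}+14(p+1)\la\ell\,Z_1(\ell/2)+3\la^3\le\la^{1+\alpha-o(1)}\le\theta\la .
\]
So Theorem \ref{thm:general} applies.
\end{proof}

\section{Percolation estimates}\label{sec:perc}

Let $\Gamma$ be a graph. Declare the sites $(x,\tau)\in\Gamma\times\Z$ \emph{open} independently with probability $q$. A \emph{track} over $[\tau,\tau']$ is a sequence of vertices $\gamma(\tau),\dots,\gamma(\tau')$ in which consecutive terms are equal or adjacent. It is open if $(\gamma(s),s)$ is open for all $\tau<s\le\tau'$, and we then write $(\gamma(\tau),\tau)\to(\gamma(\tau'),\tau')$. In this section $q\ge2/3$, and all constants are absolute. We use Harris's inequality, that increasing events are positively correlated, and the following known facts.

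\begin{prop}\label{prop:known}
For $\Gamma=\Z$ there is $c\in(0,1)$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for finite $S\subset\Z$, the probability that no infinite open track starts in $S\times\{0\}$ is at most $e^{-c|S|}$;
\item $\Pr((0,0)\to(x,\tau))\ge c$ whenever $|x|\le c\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
By monotonicity we may take $q=2/3$. In oriented bond percolation on the square lattice, index the bonds at each level by their horizontal position in $\Z$. Consecutive bonds of an oriented path have indices differing by at most one, so our model dominates bond percolation with parameter $q$. Liggett \cite{Li} proved that the latter survives for $q\ge2/3$. Our model does not survive at its critical point \cite{BG} (see also \cite[Section 4]{HS}), so $q=2/3$ is strictly supercritical.

Part (a) is then the exponential death bound \cite[Theorem 4.3]{HS}; compare \cite{Du}. The shape theorem \cite[Theorem 1]{HS} and symmetry give $c'>0$ with the following property. Almost surely on survival, for all large $\tau$, the sets reached at time $\tau$ from $(0,0)$ and from $\Z\times\{0\}$ agree on $[-c'\tau,c'\tau]$. If $\vartheta$ is the survival probability, Harris's inequality gives $\Pr((0,0)\to(x,\tau))\ge q\vartheta^2-o(1)$ there. This implies (b).
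\end{proof}

\begin{lemma}\label{lem:strip}
If $\Gamma$ is the path $\{-k,\dots,k\}$ and $\tau\ge1$, the probability that there is no open track over $[0,\tau]$ is at most $C\tau^2e^{-ck}$.
\end{lemma}
\begin{proof}
We work on $\Z$. Fix $s\in[0,\tau]$, and let $X$ be the set of $x\in[-k,k]$ such that $(x,s)$ is reached from $\Z\times\{0\}$. By time reversal and Proposition \ref{prop:known}(a), we have $\Pr(X\cap S=\emptyset)\le(1-q+qe^{-c})^{|S|}$ for $S\subset[-k,k]$. A union bound over $S$ shows that $\Pr(|X|\le\delta k)\le Ce^{-c'k}$ for a small absolute $\delta>0$. Now apply Proposition \ref{prop:known}(a) forward from $X$. With probability at least $1-Ce^{-c''k}$, there is an open track over $[0,\tau]$ with $|\gamma(s)|\le k$.

Let $E_{s,s'}$ be the event that some open track $\gamma_{s,s'}$ over $[0,\tau]$ satisfies $\gamma_{s,s'}(s)\ge-k$ and $\gamma_{s,s'}(s')\le k$. A track with $|\gamma(s)|\le k$ realizes either $E_{s,s'}$ or its mirror image. Harris's inequality therefore gives $\Pr(E_{s,s'}^c)^2\le Ce^{-c''k}$. Pointwise maxima and minima of open tracks are open tracks. So if all $E_{s,s'}$ hold, then $\max_s\min_{s'}\gamma_{s,s'}$ is an open track with values in $[-k,k]$.
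\end{proof}

\begin{lemma}\label{lem:twopoint}
There is an integer $K$ such that, in any connected graph of diameter $D\ge1$, all vertices $x,y$ satisfy $\Pr((x,0)\to(y,KD))\ge e^{-C\sqrt D}$.
\end{lemma}
\begin{proof}
Let $c$ be as in Proposition \ref{prop:known}(b), and put $K=\lceil2/c\rceil+2$. A prescribed single step is open with probability $q$, so we may assume that $D$ is large. Let $k=\lfloor\sqrt D\rfloor$ and $j=\lfloor ck\rfloor$. A \emph{hop} starts at a vertex of a simple path at least $k$ steps from both of its ends, and moves $0$ or $j$ steps along it in time $k$. A prescribed hop is realized by an open track with probability at least $c$.

We can follow a geodesic from $x$ to $y$ using at most $D/j$ hops and $2k$ single steps. This takes time at most $(K-1)D$. We spend the remaining time beforehand, as follows. Some vertex is at distance at least $D/2$ from $x$, so $x$ is an end of a simple path with $2k$ edges. We walk to its midpoint, make stationary hops, return to $x$, and stay there for fewer than $k$ steps. In total we use $O(\sqrt D)$ hops and single steps. They occupy disjoint time intervals, so they are independent.
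\end{proof}

For a connected graph with $N$ vertices, maximal degree $\Delta$, and a longest simple path with $n$ vertices, put $h=\max(n,\log\Delta)$. Since $N\le(\Delta+1)^n$, we have $\log N\le2h^2$. The use of either a long path or a large star in the next proof is familiar from the contact process; see \cite{SV}.

Let $U[\tau,\tau']$ be the event that $(\gamma(\tau),\tau)\to(\gamma'(\tau'),\tau')$ for all open tracks $\gamma,\gamma'$ over $[\tau,\tau']$.

\begin{lemma}\label{lem:graph}
For every finite connected graph with $h$ sufficiently large, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The probability that there is no open track over $[0,\tau]$ is at most $C\tau^2e^{-ch}$.
\item There is $L\le e^{C\sqrt h}$ such that, for any vertices $x,x'$, the following event has probability at least $e^{-C\sqrt h}$: both $U[0,L]$ and $U[L,2L]$ hold, and open tracks over $[0,2L+1]$ start at both $x$ and $x'$.
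\end{enumerate}
\end{lemma}
\begin{proof}
If $h=n$, let $H$ be a longest path and let $o,o'$ be its ends. Otherwise let $H$ be a star with $\Delta$ leaves and let $o=o'$ be its center.

We prove (a) with tracks restricted to $H$. For the path this is Lemma \ref{lem:strip}. For the star, let $g=\lceil\log\Delta\rceil$. A track at the center can return there within $g$ steps if the center is open at one of the next $g$ times and some leaf is open at all of them. This fails with probability at most $3^{-g}+(1-(2/3)^g)^\Delta\le C/\Delta$. Thus, from any given time, no return is possible with probability at most $C/\Delta$. A union bound over the $\tau$ starting times gives (a).

For (b), let $D\le h$ be the diameter of the graph, and put $\ell_1=2KD+K\operatorname{dist}_H(o,o')$. A \emph{sweep} over $[s,s+\ell_1]$ is an open track that is at $o$ at time $s+KD$, is at $o'$ at time $s+\ell_1-KD$, and stays in $H$ between these times. By three applications of Lemma \ref{lem:twopoint}, a sweep with prescribed endpoints exists with probability at least $\rho:=e^{-3C\sqrt h}$.

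Let $\sigma$ be a sweep and let $\gamma$ be an open track in $H$ over the same interval. There is a time $s'$ at which $\sigma(s')$ is equal or adjacent to $\gamma(s'+1)$. For the star this is clear. For the path, the difference of these two positions changes sign weakly as $\sigma$ goes from $o$ to $o'$, and it changes by at most $2$ per step. Likewise $\gamma(s''-1)$ is equal or adjacent to $\sigma(s'')$ for some $s''$. So an open track can switch from $\sigma$ to $\gamma$, and also from $\gamma$ to $\sigma$.

Put $j=\lceil5/\rho\rceil$, $k=\lceil h^3\rceil$ and $L=2jk\ell_1$. Divide $[0,L]$ into $k$ \emph{windows}, each made of $2j$ intervals of length $\ell_1$. Order the vertices arbitrarily. Fix vertices $x,y$, and set
\[
X_s=\{z:(x,0)\to(z,s)\},\qquad Y_s=\{z:(z,s)\to(y,L)\}.
\]
A window may be bad in three ways.
\begin{enumerate}
\item For each of its first $j$ intervals $[s,s+\ell_1]$, the set $X_s$ is nonempty and there is no sweep from $\min X_s$ to $o$.
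\item For each of its last $j$ intervals $[s,s+\ell_1]$, the set $Y_{s+\ell_1}$ is nonempty and there is no sweep from $o$ to $\min Y_{s+\ell_1}$.
\item There is no open track in $H$ over the window.
\end{enumerate}
The set $X_s$ depends only on sites at times $\le s$, and $Y_s$ only on sites at times $>s$. Also $(1-\rho)^j\le2^{-6}$. Revealing the sites forward or backward in time shows that any $i$ given windows are all bad in the first way with probability at most $2^{-6i}$, and likewise for the second way. The same holds for the third way, by (a) and independence.

Suppose that $X_L$ and $Y_0$ are nonempty. If some window is not bad, then switching as above gives $(x,0)\to(y,L)$. Otherwise at least $k/3$ windows are bad in the same way, which has probability at most $3\cdot2^k\cdot2^{-2k}$. Summing over $x,y$ and using $\log N\le2h^2$, we get
\[
\Pr(U[0,L]^c)\le3N^22^{-k}\le\rho^2/8.
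\]
The same bound holds for $U[L,2L]$. Finally, by Harris's inequality, with probability at least $\rho^2/2$ there are sweeps over $[0,\ell_1]$ from both $x$ and $x'$, and an open track in $H$ over $[0,2L+1]$. Switching gives the required tracks from $x$ and $x'$. So the event in (b) has probability at least $\rho^2/4$.
\end{proof}

The last lemma is a Peierls contour count of the kind used in \cite{Du}. A \emph{barrier} in $\{1,\dots,n\}\times\{0,\dots,\tau\}$ is a set of sites meeting every track over $[0,\tau]$ in the path $\{1,\dots,n\}$.

\begin{lemma}\label{lem:contour}
There is a family $\cC$ of sets of sites such that every barrier contains a member of $\cC$, every member meets every column $\{x\}\times\{0,\dots,\tau\}$, and at most $(\tau+1)C^j$ members have size $j$.
\end{lemma}
\begin{proof}
Let $F$ be a barrier. Let $S$ be the set of sites $(x,s)$ reached from time $0$ by a track avoiding $F$ at times less than $s$. It contains the bottom row. If $(x,s)\in S\setminus F$, then $s<\tau$, and $(x',s+1)\in S$ for all $1\le x'\le n$ with $|x'-x|\le1$.

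View the sites of $\{1,\dots,n\}\times\Z_{\ge0}$ as unit squares, with time pointing north. Orient each edge between a square in $S$ and a square not in $S$ so that $S$ is on its right. In-degree equals out-degree at every corner off the two walls, and the net eastward flow across each column is one. So there is a trail of oriented edges from the left wall to the right wall. Let $\Pi$ be the set of squares of $F$ lying on the right of one of its steps, and let $j=|\Pi|$.

The square below an eastward step lies in $F$. Hence $\Pi$ meets every column, there are at most $j$ eastward steps, and there are fewer westward ones. At most $2j$ vertical steps have a square of $F$ on their right. For any other vertical step, both squares above its upper endpoint lie in $S$, so it is adjacent in the trail to a westward step. There are thus at most $2j$ such steps, and the trail has length at most $6j$. It starts at one of $\tau+1$ heights, and $\Pi$ is determined by the trail and a subset of its steps. Let $\cC$ consist of all sets $\Pi$ arising in this way.
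\end{proof}

\section{Deducing Theorems \ref{thm:graph}, \ref{thm:band} and \ref{thm:sparse}}\label{sec:deduce}

\subsection{Connected graphs}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
We check the hypotheses of Theorem \ref{thm:indep} with $\alpha=1/p$. Write $\val:\Z/p^2\Z\to\{0,1,2\}$ for the valuation. For $v\in(\Z/p^2\Z)^N$, the entries of $Av$ are independent, and $(Av)_x$ is uniform on the subgroup generated by the $v_y$ with $y$ equal or adjacent to $x$. So we may couple the chains from all initial vectors by setting
\[
v_x(\tau)=p^{\min_y\val v_y(\tau-1)}\,\omega(x,\tau),
\]
where $y$ runs over these vertices and the $\omega(x,\tau)$ are iid uniform on $\Z/p^2\Z$. Then $\val v_y(\tau)$ is the minimum, truncated at $2$, of the weights
\[
\val v_{\gamma(0)}(0)+\sum_{s=1}^\tau\val\omega(\gamma(s),s)
\]
of tracks $\gamma$ ending at $(y,\tau)$. Call a site open if $\omega$ is a unit there. This has probability $q=1-1/p\ge2/3$. Note that $h\to\infty$, since $\log N\le2h^2$.

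Let $v,v'$ have units at $x,x'$ respectively, and suppose that the event of Lemma \ref{lem:graph}(b) holds. Let $\gamma$ be a track to $(y,2L)$ whose weight for $v'$ is at most $1$. It is open over at least one of $[0,L]$ and $[L,2L]$. If it is open over $[L,2L]$, then $U[L,2L]$ connects the open track from $x$ to $(y,2L)$, so $\val v_y(2L)=0$. If it is open over $[0,L]$, then $(x,0)\to(\gamma(L),L)$, so $\val v_y(2L)$ is at most the weight of $\gamma$. Thus $\val v_y(2L)\le\val v'_y(2L)$ for all $y$, and equality holds by symmetry. It follows that $v(2L+1)=v'(2L+1)$, and this vector is nonzero modulo $p$. The chain is therefore $(2L+1,e^{-C\sqrt h})$-mixing.

By Lemma \ref{lem:forget}, there is $n=e^{O(\sqrt h)}$ with $\epsilon_{\F_p}(n)\le e^{-h}$. Let $u_*$ be the all-ones vector. Lemma \ref{lem:graph}(a) gives $\Pr(\zeta(u_*)\le n+1)\le e^{-ch}$. So \eqref{eq:hazard} yields $\la\le e^{-c'h}$. This proves the asserted bounds on $\la_N$, and it proves hypothesis (i).

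The support of $M_\tau u$ is stochastically increasing in the support of $u$. Comparing $u_*$ with a sample from $\pi_{\F_p}$ gives $\Pr(\zeta(u_*)>\tau+1)\ge(1-\la)^{\tau+1}$. Since $Au_*$ is uniform on $\F_p^N$, we get $Z_1(\tau)\le(\tau+1)\la$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Now supports evolve as percolation with $q=1/2$. On $\Z$, let $R_\tau$ be the rightmost point reached at time $\tau$ from $(-\infty,0]\times\{0\}$. Then $\E R_1=0$. Restarting at time $1$ from the whole half-line $(-\infty,R_1]$ can only increase $R_2$, and it does so strictly with positive probability. Hence $\E R_2<0$. Restarting every two steps bounds $R_{2k}$ by a sum of $k$ independent copies of $R_2\le2$, so $\Pr(R_{2k}\ge0)\le e^{-ck}$. By symmetry, a given site starts an open track of duration $\tau$ with probability at most $Ce^{-c\tau}$.

Suppose that \eqref{eq:conv} holds. In $\cS$, the largest index of a positive coordinate is a pure birth process coming from $-\infty$. Its hitting time of $-1$ is a sum of independent exponential variables with summable means. So for every $T>0$, the event $\{\cS_{-1}(T)>0,\ \cS_0(2T)=0\}$ has positive probability. It follows that, with $\tau=\lfloor c_NT\rfloor$ and $N$ large, we have $\tau\ge1$ and
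\[
\rank(M_\tau\bmod2)=\rank(M_{2\tau}\bmod2)=m+1
\]
with probability bounded away from zero. Since $T$ is arbitrary, $c_N\to\infty$.

On this event, the first nonzero column of $M_\tau\bmod2$ survives for $\tau$ further steps. Its support has size at most $2\tau+1$, so this has probability at most $C(2\tau+1)e^{-c\tau}\to0$. This is a contradiction.
\end{proof}

\subsection{Band matrices}

\begin{proof}[Proof of Theorem \ref{thm:band}]
We verify (H1)--(H3) directly. We choose $\eta>0$ small in terms of $p,\delta$, then $w$ large in terms of $p,\eps,\eta$, and we put $W=2w+1$. For large $N$, divide $\{1,\dots,N\}$ into $n=\lfloor N/w\rfloor$ consecutive \emph{blocks} of size $w$ or $w+1$. Entries indexed by equal or adjacent blocks are balanced.

A block is \emph{rich} for $u\in\F_p^N$ if $u$ has at least $\sqrt w$ nonzero entries in it. It is \emph{fed} by $u$ if it or an adjacent block is rich. The \emph{shadows} of $v\in G^N$ are the vectors $\phi(v)\in\F_p^N$, where we take one surjection $\phi:G\to\F_p$ for each subgroup of index $p$. There are at most $p+1$ shadows.

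\emph{Step 1: one block.} Suppose that the block containing $i$ is fed by every shadow of $v$. We claim that
\begin{equation}\label{eq:fourier}
e^{-\eta}\le|G|\Pr((Av)_i=g)\le e^\eta\qquad\text{for all }g\in G.
\end{equation}
This is the Fourier argument of \cite{Wo}. By compactness there is $\eps'>0$ such that $|\E z^X|\le1-\eps'$ for every $\eps$-balanced $X$ and every $p^2$th root of unity $z\ne1$. The kernel of a nontrivial character $\chi$ of $G$ lies in a subgroup of index $p$. So $\chi(v_j)\ne1$ for at least $\sqrt w$ indices $j$ with $|i-j|\le W$, and $|\E\chi((Av)_i)|\le(1-\eps')^{\sqrt w}$. Fourier inversion gives \eqref{eq:fourier}.

Call $(x,s)$ a \emph{failure} for $u$ if block $x$ is not rich for $M_su$, and either $s=0$ or block $x$ is fed by $M_{s-1}u$. Only $e^{o(w)}$ configurations of a block are not rich. Put $\rho=e^{2\eta w}p^{-w}$. By \eqref{eq:fourier}, given the past, a site with $s\ge1$ is a failure for a given shadow with probability at most $\rho$. When $G=\F_p^2$, it is a failure for all shadows with probability at most $\rho^2$. The same bounds hold at $s=0$ for a uniform initial vector. Different blocks at the same time are conditionally independent.

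\emph{Step 2: extinction from a uniform vector.} We claim that
\begin{equation}\label{eq:Zband}
Z_1(\tau)\le(\tau+1)e^{3\eta N}p^{-N},\qquad Z_2(\tau)\le(\tau+1)^{p+1}e^{6\eta N}p^{-2N}.
\end{equation}
If $M_\tau u=0$, the first site on any track whose block is not rich is a failure. So the failures form a barrier, and Lemma \ref{lem:contour} gives
\[
Z_1(\tau)\le(\tau+1)\sum_{j\ge n}(C\rho)^j.
\]
If a pair of vectors is annihilated, its shadows have sets of failures $\Pi_0,\dots,\Pi_p\in\cC$. A given such family occurs with probability at most $\rho^j$, where $j=|\bigcup_k\Pi_k|+|\bigcap_k\Pi_k|$. Each column contains either a site of the intersection or two sites of the union, so $j\ge2n$. Each $\Pi_k$ has size at most $j$. Hence, with $C'$ depending only on $p$,
\[
Z_2(\tau)\le(\tau+1)^{p+1}\sum_{j\ge2n}(C'\rho)^j.
\]
For large $w$ and $N$ these bounds give \eqref{eq:Zband}.

\emph{Step 3: mixing.} We claim that there is $L=O(N)$ such that, for all three groups $G$,
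\begin{equation}\label{eq:minor}
\Pr(M_Lv=y)\ge e^{-2\eta N}|G|^{-N}\qquad\text{for all }v\in\cX(G),\ y\in G^N.
\end{equation}

First consider percolation on $\{1,\dots,n\}$ with $q=2/3$. Let $2^i\le n<2^{i+1}$, cover the path by two intervals of size $2^i$, and halve them repeatedly. Use Lemma \ref{lem:twopoint} to connect a given vertex to the left ends of the two intervals. Then use it within each interval to connect its left end to the left ends of its halves. By Harris's inequality, the given vertex reaches all vertices after a fixed time $L'\le3Kn$ with probability at least
\[
\exp\Big(-2C\sqrt n-\sum_{j=1}^i2^{i+2-j}C\,2^{j/2}\Big)\ge e^{-C''n}.
\]

Now let $v\in\cX(G)$. Each shadow $u$ has a nonzero entry in some block. The entries of $A_1u$ in that block are independent, and each is nonzero with probability at least $\eps$. So with probability at least $1/2$, every shadow has a rich block at time $1$. After that time, the sites that are failures for no shadow dominate independent percolation with parameter $1-(p+1)\rho\ge2/3$. Richness propagates along tracks of such sites. By Harris's inequality again, with probability at least $\frac12e^{-(p+1)C''n}\ge e^{-\eta N}$, all blocks are rich for all shadows at time $L'+1$. One more step and \eqref{eq:fourier} give \eqref{eq:minor} with $L=L'+2$.

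\emph{Step 4: conclusion.} By \eqref{eq:minor}, all three chains are $(L,e^{-3\eta N})$-mixing. Taking $y=0$ and averaging over $v\sim\pi_{\F_p}$ gives $L\la\ge e^{-2\eta N}p^{-N}$. Hence $\la\ge e^{-3\eta N}p^{-N}$.

Let $\ell=\lceil e^{4\eta N}\rceil$. Lemma \ref{lem:forget} gives $\epsilon_G(\ell)\le p^{-4N}$. Below, implied constants depend only on $p$. Averaging \eqref{eq:hazard} over $u$ and using \eqref{eq:Zband} shows that $\la$ and $Z_1(\ell)$ are both at most $e^{O(\eta N)}p^{-N}$. In particular $\Pr(M_\ell\bv\in\cX(G))\ge1-(p+1)Z_1(\ell)\ge1/2$. By \eqref{eq:transfer}, \eqref{eq:lift} and \eqref{eq:Zband}, the probability in (H2) is at most
\[
2Z_2(4\ell)+3p^{-4N}\le e^{O(\eta N)}p^{-2N}.
\]
On the other hand $r_N\ge\delta N$, so
\[
\theta\ge e^{-O(\eta N)}p^{-(1-\delta)N},\qquad\theta\la\ge e^{-O(\eta N)}p^{-(2-\delta)N}.
\]
For small $\eta$ we obtain (H1)--(H3), and also the asserted estimate for $\la_N$.
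\end{proof}

\subsection{Sparse matrices}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We apply Theorem \ref{thm:indep}. Let $G=\Z/p^2\Z$. For $v\in G^N$ and $0\ne k\in G$, put $z_k(v)=N^{-1}\sum_j\exp(2\pi\mathrm i\,kv_j/p^2)$. The entries of $Av$ are iid, and their $k$th Fourier coefficient is
\begin{equation}\label{eq:meanfield}
\prod_j\Big(1+\frac aN\big(\E e^{2\pi\mathrm i\,k\xi v_j/p^2}-1\big)\Big)=\varphi\big(\E z_{k\xi}(v)\big)+O(1/N),\qquad\varphi(z):=e^{a(z-1)}.
\end{equation}
By Hoeffding's inequality, $z_k(Av)$ is within any fixed distance of this value, except with probability exponentially small in $N$, uniformly in $v$.

The function $\varphi$ maps the open unit disc into itself and is not an automorphism of it. Since $a>1$, it has a fixed point $z_*\in(0,1)$. Let $B_R$ be the closed hyperbolic disc of radius $R$ about $z_*$. It is a Euclidean disc, hence convex. By the Schwarz--Pick lemma, $\varphi(B_R)\subset B_{\psi(R)}$ for a continuous function $\psi$ with $\psi(R)<R$ for $R>0$. Put
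\[
U_R=\{v:z_k(v)\in B_R\text{ for all }k\ne0\}.
\]
We have $U_R\subset\cX(G)$, because $z_p(v)=1$ when $v\equiv0\bmod p$. From \eqref{eq:meanfield} we obtain two facts. For fixed $R>0$, the chain leaves $U_R$ in one step with exponentially small probability. For fixed $R_1>R_0>0$, it passes from $U_{R_1}$ into $U_{R_0}$ in a bounded number of steps with probability $1-o(1)$.

Choose $R$ so that $0$ is interior to $B_R$. A uniform vector lies in $U_R$ except with exponentially small probability. So there is $\gamma>0$ with
\[
Z_1(\tau)\le(\tau+1)e^{-\gamma N},\qquad\la\le e^{-\gamma N}.
\]
Also $\la\ge\Pr(A=0)\ge e^{-2aN}$. Thus (ii) holds with $\alpha=\min(1/p,\gamma/2a)$.

To prove (i), it suffices to show that for each $\eta>0$ the chain is $(N,e^{-2\eta N})$-mixing for large $N$. Fix $\delta_0>0$ with $a':=a(1-a\delta_0)>1$, and fix $1<a''<a'$. Suppose that $v$ has $j$ unit entries, where $1\le j<\delta_0N$. Each entry of $Av$ is a unit with probability at least
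\[
\frac{aj}N\Big(1-\frac aN\Big)^{j-1}\ge\frac{a'j}N.
\]
So $Av$ has at least $a''j$ units with probability bounded below uniformly in $j$. This follows from Chebyshev's inequality for large $j$, and from the Poisson limit for bounded $j$. Hence from any $v\in\cX(G)$, the chain reaches a vector with at least $\delta_0N$ units in $O(\log N)$ steps, with probability at least $N^{-C}$.

For such a vector, every $\operatorname{Re}z_k$ is bounded away from $1$. By \eqref{eq:meanfield}, the next vector lies in a fixed set $U_{R_1}$ with probability $1-o(1)$. For any fixed $R_0>0$, the chain is then in $U_{R_0}$ at time $N-1$ with probability $1-o(1)$.

Let $\mu$ be the mixture of the point mass at $0$ and the uniform law on $G$, with weights $z_*$ and $1-z_*$. It has full support, and all its nontrivial Fourier coefficients equal $z_*$. If $R_0$ is small, \eqref{eq:meanfield} shows that for $v\in U_{R_0}$ the law of $Av$ is at least $e^{-\eta N}\mu^{\otimes N}$. Since $\mu^{\otimes N}(\cX(G))\to1$, this proves the mixing claim. Theorem \ref{thm:indep} now gives the result with $\delta=\alpha\gamma/(2\log p)$.
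\end{proof}

\end{document}
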